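\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Find}{\mathrm{Forb}_{\mathrm{ind}}}
\newcommand{\Fsub}{\mathrm{Forb}_{\mathrm{sub}}}

\begin{document}

\title[Ramsey properties of finitely constrained graph classes]
{Vertex and edge Ramsey properties of finitely constrained classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the 1970s, Folkman, Ne\v{s}et\v{r}il and R\"odl showed that several
classes of graphs defined by forbidden configurations are Ramsey for
colourings of vertices or of edges. This raised the problem of
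determining all finite sets of forbidden graphs with these properties.

We prove that for forbidden induced subgraphs no effective
characterization exists: the vertex Ramsey property is undecidable
already for connected forbidden graphs, and the edge Ramsey property
already for $2$-connected ones. Both connectivity bounds are best
possible. For forbidden subgraphs that need not be induced, we give a
complete and decidable characterization of the edge Ramsey classes.
\end{abstract}

\maketitle

\section{Introduction}

Folkman \cite{F} proved that the class of graphs with no clique of a
given size is Ramsey for vertex colourings, and Ne\v{s}et\v{r}il and
R\"odl \cite{NR1} proved the same for edge colourings. The problem of
finding out which finite sets of forbidden graphs can replace the
clique goes back to this work. For vertex colourings, any finite set
of $2$-connected graphs will do \cite{NR2}. Forbidden induced
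subgraphs with cut vertices turned out to be much harder. They were
studied by R\"odl, Sauer and Zhu \cite{RS,RSZ,S} and by Kierstead
\cite{K}, mostly for one or two forbidden graphs. For edge colourings,
short odd cycles were treated in \cite{NR4}, and a general sufficient
condition came only with the girth Ramsey theorem of Reiher and R\"odl
\cite{RR}.

In this paper we consider arbitrary finite sets of forbidden graphs.
The answer depends on the sense in which they are forbidden. For
induced subgraphs, both Ramsey properties are undecidable. For
ordinary subgraphs, the edge Ramsey property is equivalent to four
closure conditions that can be checked in finite time. (For vertex
colourings and ordinary subgraphs, a necessary and sufficient
condition was found by Diskin, Hoshen, Krivelevich and Zhukovskii
\cite{DHKZ}.)

The strategy for undecidability is the following. We define a class
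whose members may contain grids, but need not carry any tiling of
them. When a tiling exists, we expand each member by a record of it,
form a sparse Ramsey system of copies, and use the record to decide
which edges to add between the copies. Conversely, any Ramsey graph in
the class is forced to contain such edges, and a tiling can be read
from them.

\bigskip

We now fix the notation and state the results. Graphs are finite and
simple, and $\N=\{0,1,2,\ldots\}$. We write $K_m$, $P_m$ and $C_m$ for
the complete graph, the path and the cycle on $m$ vertices, $A+B$ for
a disjoint union, and $mA$ for the disjoint union of $m$ copies of
$A$. A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices.
The relation
\[ C\longrightarrow (B)^k_r \]
means that for every colouring of the $k$-cliques of $C$ with $r$
colours, there is an induced copy of $B$ in $C$ all of whose
$k$-cliques have the same colour. A class $\K$ is \emph{$K_k$-Ramsey}
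when
\[ \forall r\geq 1\quad \forall B\in\K\quad \exists C\in\K\quad
C\longrightarrow (B)^k_r. \]
For $k=1$ and $k=2$ we say \emph{vertex Ramsey} and \emph{edge
Ramsey}. If the monochromatic copy of $B$ is only required to be a
subgraph, we say \emph{weakly edge Ramsey}. For a set $\F$ of graphs,
$\Find(\F)$ is the class of graphs with no induced subgraph isomorphic
to a member of $\F$, and $\Fsub(\F)$ is the class of graphs with no
subgraph isomorphic to a member of $\F$.

\begin{thm}\label{thm:ind}
Let $k\in\{1,2\}$. No algorithm decides, given a finite set $\F$ of
$k$-connected graphs, whether $\Find(\F)$ is $K_k$-Ramsey. More
precisely, this problem is $\Pi^0_1$-hard.
\end{thm}

If the members of $\F$ are $(k+1)$-connected, then $\Find(\F)$ is
always $K_k$-Ramsey, by \cite{NR2} and \cite[Theorem 1.6]{RR}. So the
connectivity in Theorem \ref{thm:ind} cannot be raised.

The closest earlier result is Braunfeld's theorem \cite{B} that the
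joint embedding property of $\Find(\F)$ is undecidable. We borrow from
it the idea of coding a grid by pairs of vertices of paths, and of
forcing a tiling to appear on the edges between two graphs. Our
classes always have the joint embedding property, since they are
closed under disjoint unions. What has to be added is a coding that
survives inside a Ramsey graph, where a single vertex or edge plays
many roles at once.

For the second result, a \emph{star forest} is a graph whose
components are stars $K_{1,m}$ with $m\geq0$. Equivalently, it
contains neither $K_3$ nor $P_4$ as a subgraph. To \emph{glue} two
graphs along a $j$-clique is to take disjoint copies of them, choose a
$j$-clique in each, and identify the two cliques by any bijection. A
\emph{$j$-double} of $B$ is any graph obtained by gluing two copies of
$B$ along a $j$-clique.

\begin{thm}\label{thm:sub}
Let $\F$ be a finite set of graphs and let $\K=\Fsub(\F)$. The
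following are equivalent:
\begin{enumerate}
\item[i)] $\K$ is edge Ramsey.
\item[ii)] $\K$ is weakly edge Ramsey.
\item[iii)] $\K$ satisfies the four conditions below.
\begin{enumerate}
\item[(a)] If $2K_2\in\K$, then $\K$ contains all matchings.
\item[(b)] If $P_3\in\K$, then $\K$ contains all stars.
\item[(c)] If $P_3+K_2\in\K$, then $\K$ contains all star forests.
\item[(d)] If $B\in\K$ is not a star forest, then $\K$ contains all
$1$-doubles and $2$-doubles of $B$.
\end{enumerate}
\end{enumerate}
Moreover, it is decidable from $\F$ whether these statements hold.
\end{thm}

Here iii) $\Rightarrow$ i) is a direct application of \cite{RR}, and
our contribution is ii) $\Rightarrow$ iii). The introduction of
\cite{RR} remarks that forests of copies of $B$ are unavoidable in
Ramsey graphs for $B$. This needs some qualification, as stars have
stars as Ramsey graphs, and we do not rely on it.

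\section{Forests of Copies}\label{section:forests}

From now on, $k\in\{1,2\}$. This section collects the known results
that we use. If $\NN$ is a set of graphs, $V(\NN)$ denotes the union
of their vertex sets.

\begin{defin}
A finite set $\NN$ of graphs is a \emph{$k$-forest} if it can be
enumerated as $F_1,\ldots,F_m$ so that for every $j\geq2$, the set
\[ z_j=V(F_j)\cap\bigcup_{i<j}V(F_i) \]
has at most $k$ elements and is a (possibly empty) clique both of
$F_j$ and of some $F_i$ with $i<j$.
\end{defin}

The next theorem is due to Ne\v{s}et\v{r}il and R\"odl \cite{NR2} for
$k=1$. For $k=2$ it is the girth Ramsey theorem. The two cases are
Theorems 1.2 and 1.7 of \cite{RR}.

\begin{thm}[\cite{NR2,RR}]\label{thm:sparse}
For every graph $B$ and all $r,n\geq1$, there are a graph $H$ and a
set $\HH$ of induced copies of $B$ in $H$ such that:
\begin{enumerate}
\item[i)] For every colouring of the $k$-cliques of $H$ with $r$
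colours, some member of $\HH$ is monochromatic.
\item[ii)] Every set of at most $n$ members of $\HH$ is contained in a
$k$-forest $\NN\subseteq\HH$.
\end{enumerate}
\end{thm}

After deleting the vertices and edges that lie in no member of $\HH$,
we may and always will assume that $H$ is the union of the members of
$\HH$. The following are standard properties of tree decompositions.

\begin{lem}\label{lem:forest}
Let $\NN$ be a $k$-forest.
\begin{enumerate}
\item[i)] For distinct $F,F'\in\NN$, there is a partition
$\NN=\NN_1\cup\NN_2$ with $F\in\NN_1$, $F'\in\NN_2$ and
$|V(\NN_1)\cap V(\NN_2)|\leq k$.
\item[ii)] If any two vertices of a set $Q\subseteq V(\NN)$ lie in a
common member of $\NN$, then some member of $\NN$ contains $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Form a tree on $\NN$ by joining each $F_j$, $j\geq2$, to one earlier
member containing $z_j$. Adjacent members share at most $k$ vertices.
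The members containing a given vertex form a subtree, because each of
them except the first is joined to an earlier one. For i), delete an
edge of the tree on the path from $F$ to $F'$. A vertex that occurs in
both resulting parts belongs to both ends of that edge. Statement ii)
is the Helly property of subtrees of a tree.
\end{proof}

We also need a sparse form of the ordering property. We include the
short argument of Ne\v{s}et\v{r}il and R\"odl.

\begin{lem}[\cite{NR3}]\label{lem:order}
Let $B$ be a graph with $b\geq2$ vertices and let $n\geq2$. There is a
graph $D$, which is a union of copies of $B$ any at most $n$ of which
form a $1$-forest, such that for all linear orders on $V(B)$ and on
$V(D)$ there is an order-preserving embedding of $B$ into $D$.
\end{lem}

\begin{proof}
By the random construction of Erd\H{o}s and Hajnal \cite{EH}, for some
$\varepsilon>0$ and all large $N$ there is a $b$-uniform hypergraph on
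$N$ vertices with at least $N^{1+\varepsilon}$ edges and no cycle of
length at most $n$. Place a copy of $B$ on each edge, using independent
uniformly random bijections. For a fixed pair of orders, the
probability that none of these bijections preserves order is at most
$(1-1/b!)^{N^{1+\varepsilon}}$. There are $b!\,N!$ pairs of orders, so
for large $N$ some choice works for all of them.
\end{proof}

\section{A Coding Lemma for Rooted Relations}\label{section:coding}

Let $L$ be a finite relational language. We explain how every
$k$-clique of a graph gives rise to relations indexed by $L$.

For each $P\in L$, of arity $m\geq1$, choose integers
$d(P,1),\ldots,d(P,m)\geq4$, in such a way that all the integers
chosen for all the symbols are distinct. Then fix $q$ so large that
each of the numbers
\[ d(P,0)=q-d(P,1)-\cdots-d(P,m) \]
exceeds all the integers chosen before.

\begin{defin}
Let $P\in L$ have arity $m$. The \emph{gadget} $\Gamma_P$ consists of
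three disjoint pieces:
\begin{itemize}
\item a $q$-clique $Q$, the \emph{base}, partitioned into sets
$Q_0,\ldots,Q_m$ with $|Q_i|=d(P,i)$;
\item a $k$-clique, the \emph{root}, whose vertices are adjacent to
all of $Q_0$;
\item $m$ vertices, the \emph{arguments}, the $i$-th of which is
adjacent to all of $Q_i$.
\end{itemize}
There are no other edges. If $e$ is a $k$-clique of a graph $G$, we
say that $P_e(a_1,\ldots,a_m)$ \emph{holds in $G$} when some induced
embedding of $\Gamma_P$ into $G$ maps the root onto $e$ and the $i$-th
argument to $a_i$ for each $i$.
\end{defin}

In that case $a_1,\ldots,a_m$ are distinct and lie outside $e$. Note
also that every gadget is $2$-connected.

Let $\mathbf A$ be a finite $L$-structure in which every tuple of every
relation has distinct entries. To build the graph $G(\mathbf A)$,
start from the disjoint union of the universe $A$, with no edges, and a
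$k$-clique $e_{\mathbf A}$. For each $P\in L$ and each
$\bar a\in P^{\mathbf A}$, add a copy of $\Gamma_P$ with root
$e_{\mathbf A}$, arguments $\bar a$, and a base made of new vertices.

\begin{lem}\label{lem:coding}
$P_e(\bar a)$ holds in $G(\mathbf A)$ if and only if $e=e_{\mathbf A}$
and $\bar a\in P^{\mathbf A}$.
\end{lem}

\begin{proof}
One direction is immediate. For the other, note that a clique of
$G(\mathbf A)$ meets at most one of the added bases. If it contains a
vertex of $A\cup e_{\mathbf A}$, then it consists of at most two such
vertices and a subset of a single part $Q_i$, so its size is at most
$2+(q-4)$. Hence the only $q$-cliques are the added bases.

An induced embedding of $\Gamma_P$ therefore maps its base onto the
base $Q'$ added for some tuple $\bar a'$ of some relation $P'$. The
only vertices outside $Q'$ with neighbours in $Q'$ are those of
$e_{\mathbf A}$, which have $d(P',0)$ neighbours there, and the
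vertices $a'_i$, which have $d(P',i)$. The image of the $i$-th
argument has exactly $d(P,i)$ neighbours in $Q'$. By the choice of
these numbers, $P'=P$ and this image is $a'_i$. The root must then be
mapped onto $e_{\mathbf A}$.
\end{proof}

\section{$\Find(\F)$}\label{section:ind}

A \emph{tiling system} is a tuple $\T=(T,T_h,T_v,t_0)$, where $T$ is a
finite set, $T_h,T_v\subseteq T^2$ and $t_0\in T$. A \emph{tiling} of
$\N^2$, or of a square $\{0,\ldots,n-1\}^2$, is a map $\theta$ from
that set to $T$ such that $\theta(0,0)=t_0$ and
\[ (\theta(i,j),\theta(i+1,j))\in T_h,\qquad
   (\theta(i,j),\theta(i,j+1))\in T_v \]
whenever these values are defined. We call $\T$ \emph{solvable} if it
has a tiling of $\N^2$. By compactness, this holds exactly when all
squares have tilings. Solvability is $\Pi^0_1$-complete: from a Turing
machine one can compute a system that is solvable if and only if the
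machine does not halt on the empty input (see \cite{W} and
\cite[Section 3.1]{BGG}).

We assume that $T$ contains a tile $\square$ with
$(\square,\square)\in T_h\cap T_v$. This is harmless, since adding a
new tile compatible only with itself does not affect solvability.

Given $\T$, let $L$ consist of unary symbols $O$ and $R$, a binary
symbol $S$, and a ternary symbol $X^t$ for each $t\in T$. Fix gadgets
for $L$ as in Section \ref{section:coding}. Let $e$ be a $k$-clique of
a graph $G$. A vertex $y$ is an \emph{$e$-reader} of $G$ if $R_e(y)$
holds. A vertex $x$ is an \emph{$e$-switch} of $G$, with \emph{label}
$(t,a,b)$, if $X^t_e(a,b,x)$ holds. One should think of $O_e$ as
marking origins, of $S_e$ as a successor relation, and of this switch
as the option of putting the tile $t$ at position $(a,b)$.

A set $U$ of $e$-switches is \emph{admissible} when:
\begin{enumerate}
\item[(U1)] If $(x_t)_{t\in T}$ are $e$-switches with labels $(t,a,b)$
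for the same $a$ and $b$, then some $x_t$ is in $U$.
\item[(U2)] If $U$ contains a switch with label $(t,a,b)$, and $O_e(a)$
and $O_e(b)$ hold, then $t=t_0$.
\item[(U3)] If $U$ contains switches with labels $(t,a,b)$ and
$(t',a',b)$, and $S_e(a,a')$ holds, then $(t,t')\in T_h$.
\item[(U4)] If $U$ contains switches with labels $(t,a,b)$ and
$(t',a,b')$, and $S_e(b,b')$ holds, then $(t,t')\in T_v$.
\end{enumerate}

\begin{defin}
$\K_k(\T)$ is the class of graphs in which every $k$-clique $e$
satisfies the following.
\begin{enumerate}
\item[(A1)] If $S_e(a,b)$ and $S_e(a',b')$ hold, then $a=a'$ if and
only if $b=b'$. If $S_e(a,b)$ holds, then $O_e(b)$ does not.
\item[(A2)] Every $e$-switch has only one label.
\item[(A3)] The $e$-readers and the $e$-switches form two disjoint
independent sets.
\item[(A4)] For every $e$-reader $y$, the set of $e$-switches adjacent
to $y$ is admissible.
\end{enumerate}
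\end{defin}

\begin{lem}\label{lem:finite}
From $\T$ one can compute a finite set $\F$ of $k$-connected graphs
such that $\K_k(\T)=\Find(\F)$.
\end{lem}

\begin{proof}
Any failure of (A1)--(A4) consists of at most $|T|+4$ induced gadgets
with a common root, together with some equalities, inequalities, edges
and non-edges among their arguments. It therefore persists in every
graph that contains the union of these gadgets as part of the same
induced subgraph. In particular, $\K_k(\T)$ is hereditary. The
subgraph induced on the union of the gadgets has at most
$N=(|T|+4)(q+5)$ vertices. It is $k$-connected, because the gadgets
are $2$-connected and have $k$ vertices in common. So we may take for
$\F$ all $k$-connected graphs with at most $N$ vertices that are not
in $\K_k(\T)$, up to isomorphism.
\end{proof}

We first show that a tiling yields the Ramsey property. The next lemma
provides the extra structure by which the copies in a Ramsey system
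will be expanded.

\begin{lem}\label{lem:lit}
Suppose that $\T$ is solvable. For every $F\in\K_k(\T)$ and every
$k$-clique $e$ of $F$, there is an admissible set $U(F,e)$ of
$e$-switches of $F$.
\end{lem}

\begin{proof}
Let $\theta$ be a tiling of $\N^2$. Put $h(a)=n$ if there are vertices
$a_0,\ldots,a_n=a$ such that $O_e(a_0)$ holds and $S_e(a_i,a_{i+1})$
holds for all $i<n$. By (A1), predecessors are unique and origins have
none, so $h$ is a well-defined partial function. For the same reason,
if $S_e(a,a')$ holds, then either $h(a)$ and $h(a')$ are both
undefined, or $h(a')=h(a)+1$.

Set $\tau(a,b)=\theta(h(a),h(b))$ when $h(a)$ and $h(b)$ are both
defined, and $\tau(a,b)=\square$ otherwise. Let $U(F,e)$ consist of the
$e$-switches whose label $(t,a,b)$, unique by (A2), satisfies
$t=\tau(a,b)$. Condition (U1) is clear. Conditions (U2)--(U4) follow
from the properties of $h$, $\theta$ and $\square$.
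\end{proof}

\begin{thm}\label{thm:yes}
If $\T$ is solvable, then $\K_k(\T)$ is $K_k$-Ramsey.
\end{thm}

\begin{proof}
Let $B\in\K_k(\T)$ and $r\geq1$. Take $H$ and $\HH$ from Theorem
\ref{thm:sparse}, with $n=20$. For a set $e$ of $k$ vertices, let
$\HH_e$ be the set of members of $\HH$ that contain $e$. By Lemma
\ref{lem:forest} i), distinct members of $\HH$ share at most $k$
vertices. Hence
\begin{equation}\label{eq:disjoint}
\text{the sets $V(F)\smallsetminus e$, for $F\in\HH_e$, are pairwise disjoint.}
\end{equation}
Say that $e$ \emph{splits} a pair of vertices if they lie in two
different ones of these sets.

\smallskip
\noindent\emph{Claim 1. If $e$ splits $\{z,z'\}$, then no member of
$\HH$ contains both $z$ and $z'$, and no other set $e'$ of $k$
vertices splits $\{z,z'\}$.}

Let $F,F'\in\HH_e$ contain $z$ and $z'$ respectively, and let
$D,D'\in\HH$ be arbitrary members containing $z$ and $z'$
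respectively. Take a $k$-forest containing these members, and a
partition $\NN_1\cup\NN_2$ of it as in Lemma \ref{lem:forest} i) for
$F$ and $F'$. Then $V(\NN_1)\cap V(\NN_2)=e$. As $z,z'\notin e$, we get
$D\in\NN_1$ and $D'\in\NN_2$. So $D\neq D'$ and
$V(D)\cap V(D')\subseteq e$, which gives both assertions.
\smallskip

Define a graph $G$ by adding edges to $H$ as follows. For every
$k$-clique $e$ of $H$ and all distinct $F,F'\in\HH_e$, join every
$e$-reader of $F$ to every vertex of the set $U(F',e)$ from Lemma
\ref{lem:lit}. We call these edges \emph{new}, with \emph{root} $e$.
The ends of such an edge are split by $e$. So by Claim 1 its root is
unique, and the members of $\HH$ remain induced subgraphs of $G$. It
follows that
\[ G\longrightarrow(B)^k_r, \]
and it remains to prove that $G\in\K_k(\T)$.

Let $Y_e$ be the set of all $e$-readers of members of $\HH_e$, and
$Z_e$ the set of all their $e$-switches. By Claim 1, a pair split by
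$e$ is an edge of $G$ only if it is a new edge with root $e$. Together
with \eqref{eq:disjoint} and (A3) for the members of $\HH$, this shows
that
\begin{equation}\label{eq:bip}
\text{$Y_e$ and $Z_e$ are disjoint independent sets of $G$.}
\end{equation}

\smallskip
\noindent\emph{Claim 2. Every clique $Q$ of $G$ with $|Q|\geq5$ lies
in a member of $\HH$.}

It suffices to treat $|Q|=5$, because two members sharing four
vertices are equal. For each of the ten edges of $Q$, choose a member
of $\HH$ containing it if it is not new, and two members that give
rise to it if it is new. Let $\NN\subseteq\HH$ be a $k$-forest
containing the at most twenty chosen members. If no edge of $Q$ is
new, we conclude by Lemma \ref{lem:forest} ii).

Suppose that $Q$ has a new edge, with root $e$ and chosen members $F$
and $F'$. Partition $\NN$ as in Lemma \ref{lem:forest} i), and write
$V_i=V(\NN_i)$, so that $V_1\cap V_2=e$. The clique $Q$ meets both
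$V_1\smallsetminus e$ and $V_2\smallsetminus e$. Thus each
$z\in Q\smallsetminus e$ is an end of an edge of $Q$ between these two
sets. No member of $\NN$ contains that edge, so it is new. The two
members chosen for it lie in different parts of the partition, so its
root is $e$. Therefore $z\in Y_e\cup Z_e$. By \eqref{eq:bip} we obtain
$|Q\smallsetminus e|\leq2$, whence $|Q|\leq4$, a contradiction.

\smallskip
\noindent\emph{Claim 3. $P_e(\bar a)$ holds in $G$ if and only if it
holds in some member of $\HH_e$.}

The members of $\HH$ are induced in $G$, so we only have to show that
every gadget in $G$ lies in one of them. By Claim 2, its base lies in
some $F\in\HH$. Any other vertex $w$ of the gadget forms a clique with
a part of the base of size at least four. By Claim 2 again, this
clique lies in a member of $\HH$. That member shares four vertices with
$F$, so it is $F$, and $w\in V(F)$.
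\smallskip

Now fix a $k$-clique $e$ of $G$. By Claim 3 and \eqref{eq:disjoint},
the relations that $e$ defines in $G$ are the disjoint unions of those
that it defines in the members of $\HH_e$. This gives (A1) and (A2),
while (A3) is \eqref{eq:bip}.

For (A4), let $y$ be an $e$-reader of $G$, lying in $F\in\HH_e$. The
$e$-switches of $F$ adjacent to $y$ form an admissible set of $F$,
because $F\cong B$. For any other $F'\in\HH_e$, the $e$-switches of
$F'$ adjacent to $y$ are exactly those in $U(F',e)$, by Claim 1 and
\eqref{eq:bip}. They also form an admissible set. In each instance of
(U1)--(U4), the tuples involved are linked by common entries, so they
all lie in a single member of $\HH_e$. The union of these admissible
sets is therefore admissible in $G$.
\end{proof}

For the converse we use the colouring by which Ne\v{s}et\v{r}il
\cite{N} derives amalgamation from the Ramsey property.

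\begin{thm}\label{thm:no}
If $\K_k(\T)$ is $K_k$-Ramsey, then $\T$ is solvable.
\end{thm}

\begin{proof}
Fix $n\geq1$. Let $\mathbf A$ be the $L$-structure with distinct
elements $a_i$, $b_j$ and $x_{t,i,j}$, for $i,j<n$ and $t\in T$, whose
relations are
\begin{align*}
O^{\mathbf A}&=\{a_0,b_0\},\qquad R^{\mathbf A}=\emptyset,\\
S^{\mathbf A}&=\{(a_i,a_{i+1}),(b_i,b_{i+1}) : i<n-1\},\\
(X^t)^{\mathbf A}&=\{(a_i,b_j,x_{t,i,j}) : i,j<n\}.
\end{align*}
Let $\mathbf A'$ have a single element, which belongs to $R$ and to no
other relation. Put $B=G(\mathbf A)+G(\mathbf A')$. Gadgets are
connected, so Lemma \ref{lem:coding} describes all the relations in
$B$. Conditions (A1)--(A3) clearly hold. Condition (A4) holds because
no $k$-clique has both a reader and a switch. Thus $B\in\K_k(\T)$.

Take $C\in\K_k(\T)$ with $C\longrightarrow(B)^k_2$. Colour a
$k$-clique of $C$ red if it is the image of $e_{\mathbf A}$ under some
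induced embedding of $G(\mathbf A)$ into $C$, and blue otherwise. Every
induced copy of $B$ contains a red $k$-clique, so a monochromatic copy
is red. Let $e$ be the image of $e_{\mathbf A'}$ in such a copy. Then
$C$ has an $e$-reader $y$, and it also has an induced copy of
$G(\mathbf A)$ with root $e$. We identify the latter with
$G(\mathbf A)$.

By (A4) and (U1), for all $i,j<n$ we can choose a tile $\theta(i,j)$
such that $y$ is adjacent to $x_{\theta(i,j),i,j}$. By (U2)--(U4),
$\theta$ is a tiling of the square of side $n$. Since $n$ was
arbitrary, $\T$ is solvable.
\end{proof}

Theorem \ref{thm:ind} follows from Lemma \ref{lem:finite} and Theorems
\ref{thm:yes} and \ref{thm:no}. We record one consequence.

\begin{cor}
If ZFC is consistent, then there is a finite set $\F$ of $2$-connected
graphs such that $\Find(\F)$ is edge Ramsey, but ZFC does not prove
it. The same holds for connected graphs and the vertex Ramsey
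property.
\end{cor}

\begin{proof}
Apply the construction to a Turing machine that searches for a
contradiction in ZFC. The proofs above are carried out in ZFC, so the
Ramsey property of the resulting class is provably equivalent to the
consistency of ZFC. Now use G\"odel's second incompleteness theorem.
\end{proof}

\section{$\Fsub(\F)$}\label{section:sub}

In this section $\F$ is finite, $\K=\Fsub(\F)$, and $n\geq2$ is an
integer with $n\geq|V(F)|+|E(F)|$ for all $F\in\F$. Copies are not
assumed to be induced unless we say so. We begin by passing from
doubles to forests.

\begin{lem}\label{lem:double}
Let $\mathcal L\subseteq\K$ be closed under $j$-doubles for
$1\leq j\leq k$, and let $B\in\mathcal L$ have at least two vertices.
Suppose that $H$ is the union of a set of copies of $B$, any at most
$n$ of which are contained in a $k$-forest of copies of $B$. Then
$H\in\K$.
\end{lem}

\begin{proof}
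A copy in $H$ of a member of $\F$ would be covered by at most $n$ of
the copies of $B$. So it is enough to show that the union of any
$k$-forest $F_1,\ldots,F_m$ of copies of $B$ is in $\K$. We prove by
induction on $j$ that $F_1\cup\cdots\cup F_j$ is a subgraph of some
$D\in\mathcal L$ with more vertices than $B$.

For $j=1$, take a $1$-double of $B$. Given $D$ for $j$, let $D'$ be a
second copy of $D$, and regard $F_{j+1}$ as a subgraph of $D'$. If
$z_{j+1}\neq\emptyset$, glue $D$ and $D'$ along their copies of the
clique $z_{j+1}$. Otherwise, glue any vertex of $D$ to a vertex of $D'$
outside $F_{j+1}$. The resulting double of $D$ serves for $j+1$.
\end{proof}

\begin{lem}\label{lem:suff}
If $\K$ satisfies conditions {\rm(a)--(d)} of Theorem \ref{thm:sub},
then it is edge Ramsey.
\end{lem}

\begin{proof}
Let $B\in\K$ and $r\geq1$. Suppose first that $B$ is not a star
forest. Take $H$ from Theorem \ref{thm:sparse} with $k=2$. By (d),
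Lemma \ref{lem:double} applies to the class $\mathcal L$ of members of
$\K$ that are not star forests, and gives $H\in\K$.

Now let $B$ be a star forest. If it has at most one edge, take $C=B$.
Otherwise there are three cases. If $B$ contains no $P_3$, let $C$ be
a large matching. If $B$ has only one component with edges, let $C$ be
a large star together with $|V(B)|$ isolated vertices. In the
remaining case $B$ contains $P_3+K_2$, and we let $C$ be a disjoint
union of many large stars. Then $C\in\K$ by (a), (b) or (c)
respectively, and $C\longrightarrow(B)^2_r$ by the pigeonhole
principle.
\end{proof}

We turn to necessity. \emph{In Lemmas \ref{lem:abc}--\ref{lem:two} we
assume that $\K$ is weakly edge Ramsey.}

\begin{lem}\label{lem:abc}
$\K$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{lem}

\begin{proof}
If $mK_2\notin\K$, then every member of $\K$ has a vertex cover of
size less than $2m$. Its edges can be partitioned into at most $2m$
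stars, none of which contains $2K_2$. So $2K_2\notin\K$.

If $K_{1,m}\notin\K$, then the edges of every member of $\K$ can be
partitioned into at most $2m$ matchings. So $P_3\notin\K$.

Finally, suppose that $mK_{1,m}\notin\K$. A member of $\K$ has fewer
than $m$ vertices of degree at least $m(m+1)$, since otherwise a copy
of $mK_{1,m}$ could be chosen greedily. Its edges can thus be
partitioned into at most $m$ stars and $2m(m+1)$ matchings. None of
these contains $P_3+K_2$, so $P_3+K_2\notin\K$.
\end{proof}

Let $\K^+$ be the class of members of $\K$ that are not bipartite and
have no isolated vertex.

\begin{lem}\label{lem:odd}
Every $B\in\K$ that is not a star forest is a subgraph of a member of
$\K^+$.
\end{lem}

\begin{proof}
Let $b=|V(B)|$, and let $m>\max(b,n)$ be odd. Take $C\in\K$ such that
every colouring of its edges with $2(m+b)$ colours has a monochromatic
copy of $B$, and fix a copy $B_0$ of $B$ in $C$.

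Suppose that $C-V(B_0)$ contains no $P_m$. Then each of its nonempty
subgraphs has a vertex of degree less than $m$, and so each nonempty
subgraph of $C$ has a vertex of degree less than $m+b$. The edges of
$C$ can then be partitioned into $m+b$ forests, and hence into
$2(m+b)$ star forests. This contradicts the choice of $C$.

Consequently $B+P_m\in\K$. A subgraph of $B+C_m$ with at most $n$
vertices misses a vertex of the cycle, so $B+C_m\in\K$ as well.
Deleting the isolated vertices of $B+C_m$ gives a member of $\K^+$. It
still contains a copy of $B$, because $m>b$.
\end{proof}

\begin{lem}\label{lem:one}
$\K^+$ is closed under $1$-doubles.
\end{lem}

\begin{proof}
Let $B\in\K^+$ have $b$ vertices, and let $u,v\in V(B)$. Take
$C\in\K$ such that every colouring of its edges with $(2b)^2$ colours
has a monochromatic copy of $B$.

Let $W$ be the set of vertices that play the role of $u$ in some copy
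of $B$ in $C$. For each $w\in W$ fix such a copy $B_w$, and draw an arc
from $w$ to every other vertex of $B_w$ that lies in $W$. The resulting
digraph has outdegrees at most $b-1$, so its underlying graph has a
proper colouring with colours $1,\ldots,2b-1$. Give colour $0$ to the
vertices outside $W$. For each $w\in W$, no other vertex of $B_w$ now
has the colour of $w$.

Colour each edge of $C$ by the set of colours of its ends, and let
$B'$ be a monochromatic copy of $B$. As $B$ is not bipartite, the
common colour of the edges of $B'$ is a singleton. As $B$ has no
isolated vertex, all the vertices of $B'$ have the same colour. This
colour is not $0$, because the copy of $u$ in $B'$ lies in $W$. Let $w$
be the copy of $v$ in $B'$. Then $w\in W$, and $B_w$ meets $B'$ only in
$w$. So $C$ contains the double of $B$ that identifies $u$ with $v$.
This double is in $\K$, and hence in $\K^+$.
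\end{proof}

The colouring just used does not carry over to edges: a copy of $B$ has
boundedly many vertices, but these meet unboundedly many edges. We
separate the two copies by a linear order instead, placing one below
the common edge and the other above it.

\begin{lem}\label{lem:two}
$\K^+$ is closed under $2$-doubles.
\end{lem}

\begin{proof}
Let $B\in\K^+$, and consider the double that identifies an edge $uv$
with an edge $u'v'$, matching $u$ with $u'$ and $v$ with $v'$. Let $D$
be given by Lemma \ref{lem:order} for $B$ and $n$. By Lemma
\ref{lem:one} and Lemma \ref{lem:double} with $k=1$, we have $D\in\K$.
Take $C\in\K$ such that every colouring of its edges with two colours
has a monochromatic copy of $D$, and fix a linear order $<$ on $V(C)$.

Colour an edge $xy$ of $C$, with $x<y$, red if $C$ has a copy of $B$
in which $u$ is $x$, $v$ is $y$, and all other vertices are smaller
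than $x$. Colour the remaining edges blue, and let $D'$ be a
monochromatic copy of $D$. Applying Lemma \ref{lem:order} to an order
on $V(B)$ that ends with $u,v$, we see that $D'$ has a red edge. So all
its edges are red.

Applying the same lemma to an order that begins with $u',v'$, we find
an edge $xy$ of $D'$, with $x<y$, and a copy of $B$ in which $u'$ is
$x$, $v'$ is $y$, and all other vertices are larger than $y$. This
copy meets the copy that makes $xy$ red exactly in $\{x,y\}$. Their
union is the required double, which is thus in $\K$, and hence in
$\K^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
The implication i) $\Rightarrow$ ii) is trivial, and
iii) $\Rightarrow$ i) is Lemma \ref{lem:suff}. Assume ii). Conditions
(a)--(c) hold by Lemma \ref{lem:abc}. If $B\in\K$ is not a star forest,
then by Lemma \ref{lem:odd} each double of $B$ is a subgraph of a
double of a member of $\K^+$. So (d) follows from Lemmas \ref{lem:one}
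and \ref{lem:two}.

To decide (a)--(c), we test three small graphs for membership in $\K$,
and check whether some member of $\F$ is a subgraph of a matching, of a
star, or of a star forest. Suppose that (d) fails, so that a double of
some $B$ contains a copy of some $F\in\F$. Keep from $B$ only the
vertices used by $F$ in either of the two copies, the vertices of the
identified cliques, and the vertices of one $K_3$ or $P_4$. The
resulting graph still violates (d), and it has at most $2n+8$ vertices.
So (d) is decided by a finite search.
\end{proof}

For connected forbidden graphs the answer takes a simpler form.

\begin{cor}\label{cor:conn}
Let $\F$ be a finite set of connected graphs, each with at least one
edge. Then $\Fsub(\F)$ is edge Ramsey if and only if it is the class of
graphs of maximum degree at most one, or the class of star forests, or
it is closed under gluing any two members along a vertex or an edge.

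In particular, for a single connected graph $F$ with at least one edge,
$\Fsub(\{F\})$ is edge Ramsey if and only if $F$ is $3$-connected or is
one of $K_2$, $P_3$, $K_3$.
\end{cor}

\begin{proof}
The class $\K=\Fsub(\F)$ is closed under disjoint unions, and the
listed classes satisfy (a)--(d). Conversely, let $\K$ be edge Ramsey.
If some $B_0\in\K$ is not a star forest, then (d), applied to
$B_0+B_1+B_2$, shows that every gluing of $B_1,B_2\in\K$ along a vertex
or an edge is in $\K$. Otherwise $\K$ consists of star forests. If
$P_3\in\K$, it contains all of them by (c). If $P_3\notin\K$, it is the
class of graphs of maximum degree at most one or the class of edgeless
graphs, and the latter is closed under gluing.

Now let $\F=\{F\}$. The first listed class arises exactly for $F=P_3$.
The second does not arise, since $F$ would be a common subgraph of
$K_3$ and $P_4$ that is not a star forest. If $F$ is complete or
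$3$-connected, any copy of it in a gluing lies on one side, so $\K$ is
closed under gluing. Otherwise $F$ has a separating set of one or two
vertices. Make this set a clique. The two sides of the separation then
have fewer vertices than $F$, so they are in $\K$, and a gluing of them
contains $F$.
\end{proof}

\section{Conclusion}

The table below places the results of this paper next to the known
ones. Throughout, $\F$ is finite.

\medskip

\begin{center}
\begin{tabular}{|p{0.27\textwidth}|p{0.28\textwidth}|p{0.30\textwidth}|}
\hline
Class & Vertex Ramsey & Edge Ramsey \\
\hline\hline
$\Find(\F)$, members of $\F$ connected
 & undecidable (Theorem \ref{thm:ind})
 & undecidable (Theorem \ref{thm:ind}) \\
\hline
$\Find(\F)$, members of $\F$ $2$-connected
 & always \cite{NR2}
 & undecidable (Theorem \ref{thm:ind}) \\
\hline
$\Find(\F)$, members of $\F$ $3$-connected
 & always \cite{NR2}
 & always \cite{RR} \\
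\hline
$\Fsub(\F)$, $\F$ arbitrary
 & criterion in \cite{NR2,DHKZ}
 & characterized and decidable (Theorem \ref{thm:sub}) \\
\hline
\end{tabular}
\end{center}

\medskip

Several questions are not answered here. The properties in Theorem
\ref{thm:ind} are $\Pi^0_2$ by their definition, and we have only shown
that they are $\Pi^0_1$-hard. We have not treated colourings of cliques
with three or more vertices. Finally, our reduction colours the copies
of one fixed graph. It does not settle whether the full Ramsey
property, in which copies of every member are coloured, is decidable
for finitely constrained classes of ordered relational structures.

\end{document}
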